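\documentclass[10pt,leqno]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Db}{\overline{D}}
\newcommand{\ee}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

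\begin{document}

\title{\textbf{Stable toric Ricci-flat ALE metrics are hyperk\"ahler}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hyperk\"ahler ALE metrics are linearly stable, and it is not known whether any other simply connected Ricci-flat ALE four-manifold is stable. We settle this question for metrics with an isometric action of the 2-torus: such a metric is linearly stable if and only if it is a multi-Eguchi--Hanson metric. No condition is placed on the group at infinity or on the topology. In other words, the toric Bando--Kasue--Nakajima conjecture holds for all stable metrics. The proof writes the second variation of the Einstein--Hilbert functional as the square of a real Cauchy--Riemann operator minus Weyl curvature terms. A maximum principle determines the sign of these terms, and an index computation shows that the operator has a kernel for one of the two orientations.
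\end{abstract}

\section{Introduction}

A complete Ricci-flat four-manifold $(M,g)$ is called an ALE instanton if it is asymptotic to a flat cone $\R^4/\Gamma$. These spaces are the bubbles of noncollapsed sequences of Einstein metrics. The hyperk\"ahler ones were constructed and classified by Kronheimer \cite{Kr}; for cyclic $\Gamma$ they are the multi-Eguchi--Hanson metrics of Gibbons and Hawking \cite{GH}. Bando, Kasue and Nakajima \cite{BKN} conjectured that every simply connected ALE instanton is hyperk\"ahler for one of its orientations.

Ricci-flat metrics are critical points of the Einstein--Hilbert functional. We say that $g$ is \emph{linearly stable} if
\begin{align}
\int_M\Big(|\nabla h|^2-2\langle \mathring{R}(h),h\rangle\Big)dV_g\geq 0 \label{stable}
\end{align}
for every compactly supported symmetric 2-tensor $h$. This condition enters both the Ricci flow near an ALE instanton \cite{DK} and the sign of the mass of nearby metrics \cite{HHS}. A parallel spinor turns the left side of (\ref{stable}) into a square, so hyperk\"ahler metrics are stable (Wang \cite{Wa}, Dai--Wang--Wei \cite{DWW}; see also Koiso \cite{Ko}). The stable case of the conjecture is the converse: a stable simply connected ALE instanton should be hyperk\"ahler.

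Let us recall what is known. Nakajima \cite{Na} proved the conjecture for $\Gamma\subset SU(2)$ under a compatible spin hypothesis, and the case $|\Gamma|=2$ is treated in \cite{Z2}. The conjecture is open even for \emph{toric} instantons, those with an effective isometric action of $T^2$. In that class, Araneda and Lucietti \cite{AL} proved it for Hermitian metrics. Andersson, Dahl and Nilsson proved it for four fixed points \cite{ADN4}, and whenever $\Gamma$ is conjugate to a subgroup of $SU(2)$ \cite{ADN}. Concerning instability, the basic example is the Schwarzschild instanton \cite{GPY}. Biquard and Ozuche \cite{BO} extended its instability to conformally K\"ahler metrics, using the complex structure to build a negative direction.

In this work we treat toric ALE instantons with arbitrary $\Gamma$, arbitrarily many fixed points $P_1,\dots,P_n$, and no complex structure. The orbit space is the closure of the half-plane $\Sigma=\{\zeta=z+i\rho:\rho>0\}$, and
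\begin{align}
g=V(dz^2+d\rho^2)+\frac{\rho}{y}\,|d\varphi_2+\tau\,d\varphi_1|^2,\qquad \tau=x+iy. \label{WP}
\end{align}
The function $\tau$ defines an axisymmetric harmonic map $\Phi$ to the hyperbolic plane $\HH$. We regard $E=\Phi^*T\HH$ as a Hermitian line bundle over $\Sigma$ and consider its sections
\begin{align}
p=\rho(\Phi_z-i\Phi_\rho),\qquad q=\rho(\Phi_z+i\Phi_\rho). \label{pq}
\end{align}
Define $w^\pm$ by
\begin{align}
1-|q|^2=\rho^2Vw^+,\qquad 1-|p|^2=\rho^2Vw^-. \label{w}
\end{align}
Then $-w^\pm/4$ is an eigenvalue of the Weyl curvature $W^\pm$ (Lemma \ref{Weyl}). Our first result is a sharp gradient estimate.

\begin{proposition}\label{P1}
On a toric ALE instanton, $|p|\leq1$ and $|q|\leq1$; that is, $w^\pm\geq0$. If $|p|\equiv1$ or $|q|\equiv1$, then $g$ is hyperk\"ahler for one orientation.
\end{proposition}

Next we vary $\Phi$ in the direction of a section $\xi$ of $E$, and let the fixed points slide along the $z$-axis with speeds given by constants $\delta_1,\dots,\delta_n$. We call such $\xi$ admissible (Definition \ref{adm}). Let $\cQ$ be the gauge invariant second variation (\ref{Q}), which agrees with (\ref{stable}) on transverse traceless tensors. Let $\Db$ be the Cauchy--Riemann operator of $E$, and put
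\begin{align}
L\eta=2\Db\eta+\frac{iq^2}{2\rho}\,\overline{\eta}. \label{L}
\end{align}

\begin{theorem}\label{T1}
Let $(M,g)$ be a toric ALE instanton, let $\xi$ be admissible and put $\eta=\sqrt{\rho}\,\xi$. There is a smooth, compactly supported, $T^2$-invariant symmetric 2-tensor $h$ with
\begin{align}
\frac{\cQ(h)}{8\pi^2}=\int_\Sigma|L\eta|^2-\int_\Sigma\frac{(1-|q|^2)^2}{4\rho^2}|\eta|^2-\sum_{j=1}^nw^+(P_j)\,\delta_j^2. \label{main}
\end{align}
If (\ref{stable}) holds for $T^2$-invariant tensors, then the right side of (\ref{main}) is nonnegative.
\end{theorem}

Reversing the orientation exchanges the roles of $p$ and $q$ and gives a second operator $L$. We show that the indices of the two operators add up to $2$. One of them therefore has a kernel, which leads to our main result.

\begin{theorem}\label{T2}
For a toric ALE instanton $(M,g)$ the following are equivalent.
\begin{enumerate}
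\item $g$ is linearly stable.
\item The inequality (\ref{stable}) holds for all compactly supported $T^2$-invariant tensors.
\item $g$ is hyperk\"ahler for one orientation, and hence is a multi-Eguchi--Hanson metric (flat $\R^4$ included).
\end{enumerate}
\end{theorem}

As an application we obtain a restriction on bubbling. The manifolds $M_k$ below need not have any symmetry.

\begin{corollary}\label{C1}
Let $(M_k,g_k)$ be closed Einstein four-manifolds with bounded Einstein constants, such that $\nabla^*\nabla-2\mathring{R}$ is uniformly bounded below on transverse traceless tensors. If $\Lambda_k\to\infty$ and $(M_k,\Lambda_kg_k,x_k)$ converges smoothly to a toric ALE instanton, then the limit is a multi-Eguchi--Hanson metric.
\end{corollary}

We do not prove the toric conjecture without the stability hypothesis, and we do not treat stable metrics without torus symmetry. Theorem \ref{T2} says that any toric counterexample is unstable.

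The strategy of testing a second variation on solutions of a Cauchy--Riemann equation is due to Siu--Yau \cite{SY} and Micallef \cite{Mi}. Theorem \ref{T2} is also an analogue of the result of Bourguignon and Lawson \cite{BL} on stable Yang--Mills fields. Moving the singular points of an axisymmetric harmonic map is an idea used by Han, Khuri, Weinstein and Xiong \cite{HKWX} and by Li and Sun \cite{LS}.

The paper is organized as follows. Section 2 collects the facts that we need on toric instantons and on the Einstein--Hilbert functional. In Section 3 we prove Proposition \ref{P1}, construct the variations and derive (\ref{main}). We then compute the index of $L$ and prove Theorem \ref{T2}.

\section{Toric ALE instantons}

\subsection{Notation}

We use the following conventions.
\begin{itemize}
\item $\partial=\frac12(\partial_z-i\partial_\rho)$ and $\db=\frac12(\partial_z+i\partial_\rho)$, so that $\db\rho=i/2$. The flat gradient and Laplacian of $\Sigma$ are $\nabla_0$ and $\triangle_0=4\partial\db$. Integrals over $\Sigma$ use the measure $dz\,d\rho$.
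\item $\HH$ is the upper half-plane with curvature $-1$. The connection of $E$ is $\nabla$, and $D=\frac12(\nabla_z-i\nabla_\rho)$, $\Db=\frac12(\nabla_z+i\nabla_\rho)$.
\item We write sections of $E$ as complex functions using the unit frame $y\partial_x$. Thus $\Phi_z=\tau_z/y$ and $\langle\xi,\eta\rangle=\re(\xi\overline\eta)$. The function $p\overline q$ and the sections $q^2\overline\eta$, $pq\overline\eta$ do not depend on the choice of unit frame.
\item The fixed point $P_j$ lies over $z_j\in\partial\Sigma$. We write $\zeta=re^{i\theta}$ and $\zeta-z_j=r_je^{i\theta_j}$. The components of $\partial\Sigma\setminus\{z_1,\dots,z_n\}$ are the \emph{rods}.
\item A function is \emph{even} near a rod if it is a smooth function of $(z,\rho^2)$. It is \emph{odd} if it is $\rho$ times an even function.
\item $A\asymp B$ means that $A/B$ lies between two positive constants.
\end{itemize}

\subsection{Weyl--Papapetrou coordinates}

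\begin{defn}
A \emph{toric ALE instanton} is a complete connected Ricci-flat four-manifold $(M,g)$ with an effective isometric action of $T^2=\R^2/2\pi\mathbb{Z}^2$ and with the following end. The complement of a compact set is identified with the complement of a ball in $\R^4/\Gamma$, where $\Gamma\subset SO(4)$ is finite and acts freely on $S^3$, and
\[
\partial^k(g-g_{\mathrm{flat}})=O(|X|^{-\epsilon-k})\qquad\text{for some $\epsilon>0$ and all $k\geq0$.}
\]
\end{defn}

As usual, after averaging the chart over the torus, we take the action to be linear in the coordinates $X$. We use the following standard description; see \cite{KL,LS}, and \cite{ADN} for simple connectivity.

\begin{proposition}\label{std}
A toric ALE instanton is simply connected and has $n\geq1$ fixed points, with $n$ finite. Its orbit space is $\overline\Sigma$, the action is free over $\Sigma$, and $g$ has the form (\ref{WP}) there. The Ricci-flat equations give
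\begin{align}
\nabla_z\Phi_z+\nabla_\rho\Phi_\rho+\frac1\rho\Phi_\rho=0,\qquad 1+q\overline p=4i\rho\,\db\log V. \label{field}
\end{align}
For each rod there is an $SL(2,\mathbb{Z})$ change of $(\varphi_1,\varphi_2)$, called adapted, after which $\partial_{\varphi_1}$ vanishes over the rod. Then $(\rho e^{i\varphi_1},z,\varphi_2)$ are smooth coordinates near the rod, the functions $x/\rho^2$, $y/\rho$ and $V$ are even, and $V=y/\rho>0$ on the rod.
\end{proposition}

The second equation in (\ref{field}) is the usual equation for the conformal factor, namely
\[
\partial\log V\;\partial\log\rho=\partial^2\log\rho+\tfrac14\tr\big((G^{-1}\partial G)^2\big),
\]
where $G$ is the Gram matrix of $\partial_{\varphi_1},\partial_{\varphi_2}$. Its right side equals $(1+p\overline q)/(8\rho^2)$.

\begin{lemma}\label{asym}
We have $V\asymp1/\min_jr_j$. As $r_j\to0$,
\begin{align}
r_jV\to\tfrac12,\qquad r_j\,\db\log V=-\tfrac12e^{i\theta_j}+o(1),\qquad p\overline q=-e^{-2i\theta_j}+o(1). \label{nut}
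\end{align}
As $r\to\infty$, we have $r|\Rm|\to0$ and $p\overline q=-e^{-2i\theta}+o(1)$. On the rods $p\overline q=-1$.
\end{lemma}

\begin{proof}
Take equivariant normal coordinates $(X_1,X_2)\in\mathbb{C}^2$ at $P_j$. Radial geodesics are orthogonal to the orbits. Hence the closed forms $d\varphi_a$ are invariant under dilation and agree with their flat counterparts, and the real plane $\R^2\subset\mathbb{C}^2$ is orthogonal to the orbits. On this plane $\rho$ extends from the first quadrant as a smooth harmonic function $X_1X_2(1+O(|X|^2))$. Thus $\zeta-z_j=t^2/2$ for an isothermal coordinate $t$ with $|dt/d(X_1+iX_2)|=1$ at the origin, after possibly exchanging $X_1$ and $X_2$. The metric of the plane is $2r_jV|dt|^2$. So $2r_jV$ is a smooth function of $t$, equal to $1$ at $t=0$. This gives the first two claims in (\ref{nut}), and the third follows from (\ref{field}).

For the flat cone, $r$ is a constant multiple of $|X|^2$ and $rV$ is constant. On annuli rescaled to unit size, $g$ converges smoothly to the flat metric. The smooth function $\rho^2/\rho_{\mathrm{flat}}^2$ then converges smoothly to $1$. Since $V=|\nabla\rho|_g^{-2}$ and $z$ is the harmonic conjugate of $\rho$, we get $\zeta/\zeta_{\mathrm{flat}}\to1$, $V\asymp1/r$ and $\rho\,\db\log(rV)\to0$. The claims at infinity follow from this, (\ref{field}) and the curvature decay. The value on the rods is given by (\ref{field}).
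\end{proof}

\subsection{The harmonic map and the Weyl curvature}

\begin{lemma}
The sections $p$ and $q$ satisfy
\begin{align}
\Db p=-Dq=\frac i2\Phi_z=\frac{i}{4\rho}(p+q),\qquad 2\Db\Phi_z=\frac1\rho\nabla_zq,\qquad [D,\Db]=\frac{|q|^2-|p|^2}{8\rho^2}. \label{first}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{field}) and $\nabla_z\Phi_\rho=\nabla_\rho\Phi_z$,
\[
\Db p=\tfrac i2(\Phi_z-i\Phi_\rho)-\tfrac12\Phi_\rho=\tfrac i2\Phi_z,\qquad Dq=-\tfrac i2(\Phi_z+i\Phi_\rho)-\tfrac12\Phi_\rho=-\tfrac i2\Phi_z.
\]
The second identity also follows from $\nabla_z\Phi_\rho=\nabla_\rho\Phi_z$. Finally $[D,\Db]=\frac i2[\nabla_z,\nabla_\rho]$, and
\[
[\nabla_z,\nabla_\rho]=i\im(\overline{\Phi_z}\Phi_\rho)=\frac{i(|p|^2-|q|^2)}{4\rho^2}.\qedhere
\]
\end{proof}

Let $e_1,e_2$ be an orthonormal frame normal to an orbit, and let $e_3,e_4$ be an orthonormal frame tangent to it. Put $\omega^\pm=(e_1\wedge e_2\pm e_3\wedge e_4)/\sqrt2$.

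\begin{lemma}\label{Weyl}
For one orientation of $M$ we have $W^\pm(\omega^\pm)=-\frac14w^\pm\omega^\pm$. The functions $w^\pm$ extend to Lipschitz functions on $M$. Moreover $\rho w^\pm\to0$ and $|p|,|q|\to1$ as $\zeta$ leaves every compact subset of $\Sigma$.
\end{lemma}

\begin{proof}
The orbits are flat and have flat normal bundle. Up to sign, their shape operators are $\frac12V^{-1/2}G^{-1}G_z$ and $\frac12V^{-1/2}G^{-1}G_\rho$. The Gauss and Ricci equations give
\[
\sec(e_3,e_4)=\frac{|p|^2+|q|^2-2}{8\rho^2V},\qquad R_{1234}=\pm\frac{|q|^2-|p|^2}{8\rho^2V}.
\]
Since $g$ is Einstein, $\sec(e_1,e_2)=\sec(e_3,e_4)$. Hence $\langle W^\pm\omega^\pm,\omega^\pm\rangle=-w^\pm/4$ for one orientation. Reflection of both angles about a point is a local isometry. It fixes $\omega^\pm$ and acts by $-1$ on the orthogonal complement of $\omega^\pm$ in $\Lambda^\pm$, so $\omega^\pm$ is an eigenvector of $W^\pm$. It follows that $dw^\pm=-4\langle(\nabla W^\pm)\omega^\pm,\omega^\pm\rangle$ is bounded. The non-free orbits have codimension two, so $w^\pm$ extends as claimed. By Lemma \ref{asym}, $\rho w^\pm\to0$ and $\rho V$ is bounded. Now use (\ref{w}).
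\end{proof}

Replacing $\varphi_1$ by $-\varphi_1$ replaces $\tau$ by $-\overline\tau$, and $(p,q)$ by $(-\overline q,-\overline p)$. We call this \emph{reversing the orientation}. It transfers every statement about $q$ to $p$.

By Lemma \ref{Weyl}, the zeros of $p$ and $q$ lie in a compact subset of $\Sigma$. Let $d^+$ and $d^-$ be the winding numbers of $\overline q$ and of $p$, respectively, along a positively oriented simple closed curve around this set. Reversing the orientation exchanges $d^+$ and $d^-$.

\begin{lemma}\label{deg}
We have $d^++d^-=n-1$.
\end{lemma}

\begin{proof}
The sum is the winding number of $p\overline q$. We compute it along the boundary of a large half-disc with small half-discs about the $z_j$ removed, using Lemma \ref{asym}. On the rods $p\overline q$ is constant. On each small arc $\theta_j$ decreases from $\pi$ to $0$, which contributes $1$. The large arc contributes $-1$.
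\end{proof}

\begin{example}
Let $U=\sum_j1/(2r_j)$, and let $x$ solve $x_z=\rho U_\rho$, $x_\rho=-\rho U_z$. Taking $\tau=x+i\rho U$ and $V=U$ in (\ref{WP}) gives the multi-Eguchi--Hanson metric with collinear centers. Here
\[
q=-1,\qquad p=\frac1U\sum_j\frac{e^{-2i\theta_j}}{2r_j},\qquad d^+=0,\qquad d^-=n-1.
\]
Only the first term on the right side of (\ref{main}) is present in this case.
\end{example}

\subsection{The Einstein--Hilbert functional}

For a symmetric 2-tensor $h$ put $\beta(h)=\divg h-\frac12d\tr h$, where $(\divg h)_b=\nabla^ah_{ab}$. At a Ricci-flat metric, the linearized Ricci and scalar curvatures are (see \cite{B})
\[
\Rc'(h)=\tfrac12\big(\nabla^*\nabla h-2\mathring R(h)+\mathcal{L}_{\beta(h)}g\big),\qquad R'(h)=\tfrac12\nabla^*\nabla\tr h+\divg\beta(h).
\]
The tensor $\mathcal{G}(h)=2\Rc'(h)-R'(h)g$ is divergence free, and it vanishes when $h=\mathcal{L}_Xg$. Up to a negative constant, the second variation of the Einstein--Hilbert functional at a compactly supported $h$ is
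\begin{align}
\cQ(h)=\int_M\langle\mathcal{G}(h),h\rangle dV_g=\int_M\Big(|\nabla h|^2-2\langle\mathring R(h),h\rangle-2|\beta(h)|^2-\tfrac12|\nabla\tr h|^2\Big)dV_g. \label{Q}
\end{align}
This form is negative in conformal directions even when $g$ is stable. The next lemma shows that the loss is controlled by $R'(h)$. For a function $\sigma$ write
\[
\|\sigma\|_{-1}=\sup\Big\{\int_M\sigma\phi\,dV_g:\ \phi\in C_c^\infty(M),\ \|\nabla\phi\|_{L^2}\leq1\Big\}.
\]

\begin{lemma}\label{gauge}
Suppose that (\ref{stable}) holds for invariant tensors. Then $\cQ(h)\geq-2\|R'(h)\|_{-1}^2$ for every smooth, compactly supported, invariant $h$.
\end{lemma}

\begin{proof}
The manifold $M$ has bounded geometry. By density, (\ref{stable}) and the last expression in (\ref{Q}) extend to invariant tensors in $W^{1,2}$, and $\cQ(h+\mathcal{L}_Xg)=\cQ(h)$ for $X\in W^{2,2}$. For $\varepsilon>0$ put
\[
X_\varepsilon=(\nabla^*\nabla+\varepsilon)^{-1}\beta(h)\in W^{2,2},\qquad h_\varepsilon=h+\mathcal{L}_{X_\varepsilon}g.
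\]
Both are invariant. Since $\beta(\mathcal{L}_Xg)=-\nabla^*\nabla X$, we have $\beta(h_\varepsilon)=\varepsilon X_\varepsilon$. There is no nonzero parallel field in $L^2$, so the spectral theorem gives $b_\varepsilon:=\|\beta(h_\varepsilon)\|_{L^2}\to0$. Pairing $R'(h_\varepsilon)=R'(h)$ with $\tr h_\varepsilon$ gives
\[
\tfrac12\|\nabla\tr h_\varepsilon\|_{L^2}\leq\|R'(h)\|_{-1}+b_\varepsilon.
\]
Therefore $\cQ(h)=\cQ(h_\varepsilon)\geq-2b_\varepsilon^2-2(\|R'(h)\|_{-1}+b_\varepsilon)^2$, and we let $\varepsilon\to0$.
\end{proof}

\section{The stability of toric ALE instantons}

Throughout this section we write $s=|q|^2$.

\subsection{The gradient estimate}

\begin{lemma}
Where $q\neq0$,
\begin{align}
\partial\db\log s-\re\Big(\frac{ip}{2\rho q}\,\db\log s\Big)=\frac{(s-1)(s-|p|^2)}{8\rho^2s}. \label{Boch}
\end{align}
\end{lemma}

\begin{proof}
Put $a=Dq/q$ and $b=\Db q/q$. Then $\db\log s=b+\overline a$ and $\partial b=\db a+[D,\Db]$, so
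\[
\partial\db\log s=2\re\db a+\frac{s-|p|^2}{8\rho^2}.
\]
By (\ref{first}), $\Db Dq=-\frac{i}{4\rho}(Dq+\Db q)$ and $a+\frac{i}{4\rho}=-\frac{ip}{4\rho q}$. Substituting $b=\db\log s-\overline a$, we obtain
\begin{align*}
\db a=-\frac{i}{4\rho}(a+b)-ab&=\Big|a+\frac{i}{4\rho}\Big|^2-\frac{1}{16\rho^2}-\Big(a+\frac{i}{4\rho}\Big)\db\log s\\
&=\frac{|p|^2-s}{16\rho^2s}+\frac{ip}{4\rho q}\,\db\log s.
\end{align*}
The two displays give (\ref{Boch}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Suppose that $S=\sup\max(|p|^2,|q|^2)>1$. By Lemma \ref{Weyl} the supremum is attained in $\Sigma$. After reversing the orientation if necessary, the set $\{s=S\}$ is nonempty. Put $v=\log(s/S)\leq0$. We have $s-|p|^2\geq s-S\geq Sv$. Hence, near a point of $\{s=S\}$, the right side of (\ref{Boch}) is at least $Cv$ for a constant $C>0$. The strong maximum principle gives $v\equiv0$ near that point. So $\{s=S\}$ is open and closed in $\Sigma$, which contradicts Lemma \ref{Weyl}.

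Now suppose that $|q|\equiv1$. The 1-forms $\overline q\,\nabla q$ and $-\frac i2(\overline q\,d\Phi+q\,\overline{d\Phi})$ are purely imaginary. By (\ref{first}) they have the same $d\zeta$-component, so they are equal. The unit section $e=-iq$ therefore satisfies
\[
\nabla e=-d\Phi+\langle d\Phi,e\rangle e.
\]
The unit vector field pointing to a fixed ideal point of $\HH$ satisfies the same equation along $\Phi$. By uniqueness for ordinary differential equations, $e$ points to a fixed ideal point. Locally we may change the angles by an element of $SL(2,\R)$ so that this point is $\infty$. Then $q=-1$.

Writing $\tau=x+i\rho U$, the equation $q=-1$ says that $x_z=\rho U_\rho$ and $x_\rho=-\rho U_z$. It follows that $p=1+4i\rho\,\partial\log U$, and (\ref{field}) gives $V=cU$ for a constant $c>0$. With $\varphi_a=\sqrt c\,\psi_a$,
\[
g=c\Big(U(dz^2+d\rho^2+\rho^2d\psi_1^2)+U^{-1}(d\psi_2+x\,d\psi_1)^2\Big).
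\]
This is a Gibbons--Hawking metric, so one half of the Weyl curvature vanishes. Since $M$ is Ricci-flat and simply connected, $g$ is hyperk\"ahler. The case $|p|\equiv1$ follows by reversing the orientation.
\end{proof}

\subsection{Admissible variations}

\begin{defn}\label{adm}
A smooth section $\xi$ of $E$ is \emph{regular} if $\re\xi$ is odd and $\im\xi$ is even near each rod, in the adapted angles. It is \emph{admissible} if it is regular, vanishes for large $r$, and equals $\delta_j\Phi_z$ near each $z_j$ for some constants $\delta_j\in\R$.
\end{defn}

By Proposition \ref{std}, $\Phi_z$ is regular, and $\im\Phi_z=\partial_z\log V$ on the rods. The Jacobi operator of the first equation in (\ref{field}) is
\begin{align}
J\xi&=-\Big(\nabla_z^2+\nabla_\rho^2+\frac1\rho\nabla_\rho\Big)\xi+\sum_{a\in\{z,\rho\}}\big(|\Phi_a|^2\xi-\langle\xi,\Phi_a\rangle\Phi_a\big)\nonumber\\
&=-\Big(\nabla_z^2+\nabla_\rho^2+\frac1\rho\nabla_\rho\Big)\xi+\frac{|p|^2+|q|^2}{4\rho^2}\,\xi-\frac{pq}{2\rho^2}\,\overline\xi. \label{J}
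\end{align}
Translation invariance in $z$ gives $J\Phi_z=0$. Hence $J\xi$ vanishes near the $z_j$ when $\xi$ is admissible.

\begin{lemma}\label{var}
For every admissible $\xi$ there is a smooth, compactly supported, invariant tensor $h$ with
\begin{align}
\cQ(h)=8\pi^2\int_\Sigma\langle J\xi,\xi\rangle\rho. \label{QJ}
\end{align}
Moreover, $h$ can be chosen so that $\|R'(h)\|_{-1}$ is arbitrarily small.
\end{lemma}

\begin{proof}
Let $M^\circ=M\setminus\{P_1,\dots,P_n\}$. Choose a smooth function $f$ on $\Sigma$ that is even near the rods, equals $\im\xi$ on the rods, equals $\delta_j\partial_z\log V$ near $z_j$, and vanishes for large $r$. Let $k$ be the variation of (\ref{WP}) given by $\dot\tau=y\xi$ and $\dot V=fV$. Near a rod,
\[
g=V(dz^2+d\rho^2+\rho^2d\varphi_1^2)+\frac{y/\rho-V}{\rho^2}(\rho^2d\varphi_1)^2+\frac\rho y\Big(d\varphi_2+\frac{x}{\rho^2}\,\rho^2d\varphi_1\Big)^2.
\]
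The variations of $V$, $(y/\rho-V)/\rho^2$, $\rho/y$ and $x/\rho^2$ are even. Hence $k$ is smooth on $M^\circ$. Near $P_j$ it equals $\delta_j\mathcal{L}_{\partial_z}g$. Let $\chi_j=\chi_j(r_j)$ be cutoff functions with disjoint supports, equal to $1$ near $z_j$, and put
\[
X=\sum_j\delta_j\chi_j\partial_z,\qquad h=k-\mathcal{L}_Xg.
\]
Then $h$ is smooth with compact support in $M^\circ$. The tensor $\mathcal{G}(h)=\mathcal{G}(k)$ is divergence free with compact support in $M^\circ$, so $\cQ(h)=\int_M\langle\mathcal{G}(k),k\rangle dV_g$.

For any metric of the form (\ref{WP}), Ricci-flat or not, the torus block of the Ricci endomorphism is
\[
-\frac{1}{2\rho V}\Big(\partial_z(\rho G^{-1}G_z)+\partial_\rho(\rho G^{-1}G_\rho)\Big).
\]
It is trace free because $\det G=\rho^2$. The trace of $\mathcal{G}(k)$ over the $(z,\rho)$ directions therefore vanishes, and $f$ does not contribute to $\langle\mathcal{G}(k),k\rangle$. Identify $E$ with the trace free $G$-symmetric endomorphisms by $\xi\mapsto G^{-1}\dot G$; this map doubles squared lengths. The torus block is then $-1/(2V)$ times the left side of the first equation in (\ref{field}). Hence $\langle\mathcal{G}(k),k\rangle=2V^{-1}\langle J\xi,\xi\rangle$. Since $dV_g=V\rho\,dz\,d\rho\,d\varphi_1d\varphi_2$, we get (\ref{QJ}).

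Next, adding $u'\in C_c^\infty(\Sigma)$ to $f$ does not affect (\ref{QJ}), and it changes $R'(h)$ by $-V^{-1}\triangle_0u'$. The function $VR'(h)$ is bounded and has bounded support. By odd reflection, its Newtonian potential gives a solution of
\[
\triangle_0u=VR'(h),\qquad u|_{\partial\Sigma}=0,\qquad |\nabla_0u|+\frac{|u|}{\rho}\leq\frac{C}{(1+r)^2}.
\]
Let $u'$ be obtained by cutting $u$ off at $\rho\sim\varepsilon$ and at $r\sim1/\varepsilon$, and put $v=u-u'$. Then
\[
\int_\Sigma\Big(|\nabla_0v|^2+\frac{v^2}{\rho^2}\Big)\rho\longrightarrow0\qquad\text{as }\varepsilon\to0.
\]
The new tensor $h'$ has $R'(h')=V^{-1}\triangle_0v$. For an invariant $\phi\in C_c^\infty(M)$, two integrations by parts give
\[
\int_MR'(h')\phi\,dV_g=-4\pi^2\int_\Sigma\big(\rho\,\nabla_0v\cdot\nabla_0\phi-v\phi_\rho\big),\qquad \|\nabla\phi\|_{L^2}^2=4\pi^2\int_\Sigma|\nabla_0\phi|^2\rho.
\]
There are no boundary terms, because $\rho$ and $v$ vanish on $\partial\Sigma$. Averaging over $T^2$ shows that invariant $\phi$ suffice to compute $\|R'(h')\|_{-1}$. By Cauchy--Schwarz, this norm tends to $0$.
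\end{proof}

\subsection{The second variation formula}

The formal adjoint of $L$ for the real $L^2$ product on $\Sigma$ is $L^*\psi=-2D\psi+\frac{iq^2}{2\rho}\overline\psi$. More precisely,
\begin{align}
\langle L^*\psi,\eta\rangle=\langle\psi,L\eta\rangle-2\re\partial(\psi\overline\eta). \label{Green}
\end{align}

\begin{lemma}\label{fac}
For any smooth section $\xi$ and $\eta=\sqrt\rho\,\xi$,
\[
\sqrt\rho\,J\xi=L^*L\eta-\frac{(1-s)^2}{4\rho^2}\,\eta.
\]
\end{lemma}

\begin{proof}
We have $\nabla_z^2+\nabla_\rho^2=4D\Db-2[D,\Db]$. By (\ref{J}) and (\ref{first}),
\[
\sqrt\rho\,J\xi=-4D\Db\eta+\frac{2s-1}{4\rho^2}\,\eta-\frac{pq}{2\rho^2}\,\overline\eta.
\]
Put $c=iq^2/(2\rho)$. By (\ref{first}),
\[
Dc=\frac{q(p+q)}{4\rho^2}-\frac{q^2}{4\rho^2}=\frac{pq}{4\rho^2}.
\]
In $L^*L\eta$ the two terms containing $\overline{\Db\eta}$ cancel, so
\[
L^*L\eta=-4D\Db\eta-2(Dc)\overline\eta+|c|^2\eta=-4D\Db\eta-\frac{pq}{2\rho^2}\,\overline\eta+\frac{s^2}{4\rho^2}\,\eta.
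\]
Subtracting the two expressions proves the lemma.
\end{proof}

The boundary terms at the fixed points come from the section $\eta_0=\sqrt\rho\,\Phi_z$.

\begin{lemma}\label{bdry}
The section $L\eta_0$ is square integrable near $z_j$. As $r_j\to0$ we have $r_j|\Phi_z|\to1$ and
\[
r_je^{-i\theta_j}(L\eta_0)\overline{\eta_0}=-\tfrac12w^+(P_j)\sin\theta_j+o(1).
\]
\end{lemma}

\begin{proof}
By (\ref{first}), $L\eta_0=\rho^{-1/2}\Xi$, where
\[
\Xi=\nabla_zq+\tfrac i2\big(\Phi_z+q^2\overline{\Phi_z}\big)=\Db q+\tfrac i2q^2\overline{\Phi_z}.
\]
Equations (\ref{field}), (\ref{w}) and (\ref{nut}) give
\begin{align}
q\overline{\Phi_z}=\frac{q\overline p+s}{2\rho}=2i\,\db\log V-\tfrac12\rho Vw^+=\frac{-ie^{i\theta_j}+o(1)}{r_j}. \label{qPhi}
\end{align}
In particular $r_j|\Phi_z|\to1$. Also $\db s=\overline q\,\Db q+\frac i2q\overline{\Phi_z}$. Substituting $1-s=\rho^2Vw^+$ and the exact expression in (\ref{qPhi}), the derivatives of $V$ cancel and we find
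\[
\overline q\,\Xi=\db s-\tfrac i2(1-s)\,q\overline{\Phi_z}=-\rho V\Big(iw^++\rho\,\db w^+-\tfrac i4(1-s)w^+\Big).
\]
Since $w^+$ is Lipschitz on $M$, we have $\rho|\db w^+|\leq C\rho V^{1/2}\to0$. Hence
\[
\overline q\,\Xi=-\tfrac i2\big(w^+(P_j)+o(1)\big)\sin\theta_j.
\]
Thus $|L\eta_0|^2\leq C/r_j$, which is integrable. The last claim follows from $(L\eta_0)\overline{\eta_0}=(\overline q\,\Xi)(q\overline{\Phi_z})/s$ and $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Integrate (\ref{Green}) with $\psi=L\eta$ over $\Sigma$ with the half-discs $\{r_j<\varepsilon\}$ removed. We have
\[
L\eta=\sqrt\rho\,\Big(2\Db\xi+\frac{i}{2\rho}(\xi+q^2\overline\xi)\Big).
\]
Near a rod, in the adapted angles, $q=-1+O(\rho)$ and $\re\xi=O(\rho)$, and the connection form $i\,dx/y$ is bounded. So $\eta$ and $L\eta$ are $O(\sqrt\rho)$, and the rods contribute no boundary term. On the $j$-th arc the outward normal is $-e^{i\theta_j}$ and $\eta=\delta_j\eta_0$. By Lemma \ref{bdry}, its contribution is
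\[
\delta_j^2\re\int_0^\pi(L\eta_0)\overline{\eta_0}\,e^{-i\theta_j}\varepsilon\,d\theta_j\longrightarrow-w^+(P_j)\,\delta_j^2.
\]
Together with Lemma \ref{fac} and (\ref{QJ}), this proves (\ref{main}). By Lemma \ref{var} we can make $\|R'(h)\|_{-1}$ arbitrarily small without changing $\cQ(h)$. The last assertion of the theorem then follows from Lemma \ref{gauge}.
\end{proof}

\subsection{The model operator}

We compare $L$ with the scalar operator
\[
L_0F=2\db F+\frac{i}{2\rho}\overline F.
\]
Let $\mathcal{D}$ be the space of functions $F=\sqrt\rho\,(\alpha+iH)$, where $\alpha$ and $H$ are real and smooth with compact support in $\overline\Sigma\setminus\{z_1,\dots,z_n\}$, with $\alpha$ odd and $H$ even. Regard $(\rho,\varphi,z)$ as cylindrical coordinates on $\R^3$, and let $e_\varphi$ be the unit angular field. Then $H$ is a smooth function on $\R^3$, and $A=\alpha e_\varphi$ is a smooth divergence free vector field. A direct computation gives
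\begin{align}
L_0F=\sqrt\rho\,\Big((\alpha_z-H_\rho)+i\big(\alpha_\rho+\tfrac\alpha\rho+H_z\big)\Big)=\sqrt\rho\,(-Y^\rho+iY^z),\qquad Y=\nabla H+\curl A. \label{Y}
\end{align}
Let $\cY=L^2(\Sigma,V^{-2}dz\,d\rho)$, and let $\cX$ be the completion of $\mathcal{D}$ in the norm
\[
\|F\|_\cX^2=\int_{\R^3}V^{-2}\big(|\nabla H|^2+|\nabla A|^2\big).
\]
All spaces and indices below are real.

\begin{lemma}\label{model}
\begin{enumerate}
\item The space $\cX$ embeds in $L^2(\Sigma)$.
\item Suppose that $b/V$ is bounded and tends to $0$ at the $z_j$ and at infinity. Then $F\mapsto bF$ and $F\mapsto b\overline F$ are compact maps $\cX\to\cY$.
\item The map $L_0:\cX\to\cY$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{asym}, the weight $V^{-2}$ is comparable to $\min_jr_j^2$. For $u\in C_c^\infty(\R^3)$, the Hardy inequality $\int u^2\leq\frac49\int r^2|\nabla u|^2$ holds on $\R^3$ and on the exterior of any ball about the origin. Apply it outside a large ball. Then apply the Poincar\'e inequality on a bounded region away from the $z_j$, and the Hardy inequality with a cutoff about each $z_j$. This gives
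\[
\int_{\R^3}u^2\leq C\int_{\R^3}V^{-2}|\nabla u|^2,
\]
which proves (1). Statement (2) follows from (1) and Rellich's theorem on compact subsets of $\R^3\setminus\{z_1,\dots,z_n\}$.

Since $|2|<3$, the function $\min_jr_j^2$ is a Muckenhoupt $A_2$ weight on $\R^3$. The Riesz transforms are bounded on $L^2$ of any $A_2$ weight \cite{CF}. We have
\[
\nabla H=\nabla\triangle^{-1}\divg Y,\qquad \nabla A=-\nabla\triangle^{-1}\curl Y.
\]
Hence $\|F\|_\cX\asymp\|L_0F\|_\cY$, so $L_0$ is injective with closed range.

By (\ref{Y}), an element orthogonal to the range gives an axisymmetric vector field $Z$ with no $e_\varphi$-component, such that
\[
\int_{\R^3}V^2|Z|^2<\infty,\qquad \int_{\R^3}Z\cdot(\nabla H+\curl A)=0\quad\text{for all }F\in\mathcal{D}.
\]
Averaging test fields over rotations and reflections that fix the axis shows that $\divg Z=0$ and $\curl Z=0$ away from the $z_j$. These equations hold on all of $\R^3$, because $Z\in L^2_{\mathrm{loc}}$ and points have zero capacity. So the components of $Z$ are harmonic. Since $\int_{B_R}|Z|^2\leq CR^2$ for large $R$, the mean value property gives $Z=0$.
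\end{proof}

\subsection{The index and the proof of the main theorem}

\begin{proposition}\label{ker}
Suppose that $n-2d^+\geq1$. Then there are admissible sections $\xi_k$ such that $\eta_k=\sqrt\rho\,\xi_k$ converges in $L^2_{\mathrm{loc}}(\Sigma)$ to a nonzero section, and $\int_\Sigma|L\eta_k|^2\to0$.
\end{proposition}

\begin{proof}
We first choose a frame. Outside a large closed topological disc in $\Sigma$ we have $s\geq\frac12$, and there we put $\ee=q/(Vs)$. By (\ref{first}) and (\ref{field}),
\[
\Db\ee=-\Big(\db\log V+\overline{Dq/q}\Big)\ee=-\frac{i(1-s)}{4\rho s}\,q\overline p\;\ee.
\]
Therefore, in this region,
\begin{align}
L(F\ee)=\Big(L_0F-\frac{i}{2}\rho Vw^+\Big(\frac{q\overline p}{s}F+\overline F\Big)\Big)\ee,\qquad |\ee|\asymp V^{-1}. \label{pert}
\end{align}
Near a rod, $\re q$ is even and $\im q$ is odd. Hence $\rho^{-1/2}F\ee$ has the parities required in Definition \ref{adm} when $F\in\mathcal{D}$. The winding number of $\ee$ is $-d^+$. So we can fix a point $\zeta_0$ in the interior of the disc and extend $\ee$ to a nowhere vanishing smooth section on $\Sigma\setminus\{\zeta_0\}$, with
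\[
\ee=(\zeta-\zeta_0)^{-d^+}\ee_0\quad\text{near }\zeta_0,
\]
where $\ee_0$ is a smooth local frame.

Next we define the spaces. Let $\chi\in C_c^\infty(\Sigma)$ equal $1$ near the closure of a small disc $B$ about $\zeta_0$. For $d\in\mathbb{Z}$, let $\cX_d$ be the space of $F$ with
\[
(1-\chi)F\in\cX,\qquad \chi\,(\zeta-\zeta_0)^{-d}F\in W^{1,2}.
\]
Define $\cY_d$ in the same way, using $\cY$ and $L^2$. Thus $\cX_0=\cX$ and $\cY_0=\cY$. Consider
\[
T_d:\cX_d\to\cY_d,\qquad T_dF=2\db F+(1-\chi)\frac{i}{2\rho}\overline F\quad\text{on }\Sigma\setminus\{\zeta_0\}.
\]
By Lemma \ref{model}, $T_0$ is Fredholm of index $0$. We claim that $T_d$ is Fredholm of index $-2d$.

Let $\cY^B\subset\cY_d$ consist of the functions that vanish on $B$. This space does not depend on $d$. Its preimage $\cX_d^B=T_d^{-1}(\cY^B)$ consists of those $F$ for which $(\zeta-\zeta_0)^{-d}F$ is holomorphic on $B$. Solving the $\db$-equation on $B$ by the Cauchy transform and cutting off, we get $\cY_d=T_d\cX_d+\cY^B$. Hence the restriction $\cX_d^B\to\cY^B$ has the same kernel and cokernel as $T_d$. Finally $\cX_{d+1}^B$ is a subspace of $\cX_d^B$ of real codimension $2$, on which $T_{d+1}=T_d$. This proves the claim.

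Now take $d=d^+$. The map $F\mapsto F\ee$ identifies $\cY_d$ with $L^2(\Sigma,E)$. The difference $L(F\ee)-(T_dF)\ee$ has order zero. As an operator on the section $F\ee$, it has bounded coefficients on compact subsets of $\Sigma$. Outside a compact set it is given by (\ref{pert}), where $\rho w^+\to0$ by Lemma \ref{Weyl}. So the difference is compact, by Rellich's theorem and Lemma \ref{model}(2). By Lemma \ref{bdry}, $L(\chi_j\eta_0)\in L^2$, where we take the cutoffs $\chi_j$ with small supports. Hence the map
\[
\cX_{d^+}\oplus\R^n\to L^2(\Sigma,E),\qquad (F,\delta)\mapsto L\eta,\qquad \eta=F\ee+\sum_j\delta_j\chi_j\eta_0,
\]
is Fredholm of index $n-2d^+\geq1$. Let $(F,\delta)\neq0$ lie in its kernel.

The corresponding section $\eta$ is nonzero. Otherwise Lemma \ref{bdry} would give $|F|\asymp|\delta_j|\sqrt\rho/r_j^2$ near each $z_j$ with $\delta_j\neq0$. This is not square integrable, so Lemma \ref{model}(1) would force $\delta=0$, and then $F=0$.

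Finally, approximate $F$ in $\cX_{d^+}$ by functions $F_k$ such that $(1-\chi)F_k\in\mathcal{D}$ and $(\zeta-\zeta_0)^{-d^+}F_k$ is smooth on $\Sigma$. The sections $\xi_k=\rho^{-1/2}F_k\ee+\sum_j\delta_j\chi_j\Phi_z$ are admissible and have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (1) implies (2). A simply connected hyperk\"ahler manifold has a parallel spinor. The Weitzenb\"ock identity of \cite{Wa,DWW} then expresses the left side of (\ref{stable}) as a square, so (3) implies (1).

Assume (2). By Lemma \ref{deg},
\[
(n-2d^+)+(n-2d^-)=2.
\]
After reversing the orientation if necessary, we have $n-2d^+\geq1$. Let $\eta_k\to\eta\neq0$ be as in Proposition \ref{ker}. Proposition \ref{P1} gives $w^+(P_j)\geq0$. By Theorem \ref{T1},
\[
\int_\Sigma\frac{(1-s)^2}{4\rho^2}|\eta_k|^2\leq\int_\Sigma|L\eta_k|^2\longrightarrow0.
\]
Hence $s=1$ on a set of positive measure. The map $\Phi$ solves an analytic elliptic system, so $s$ is real analytic on $\Sigma$. Therefore $s\equiv1$, and $g$ is hyperk\"ahler by Proposition \ref{P1}. A hyperk\"ahler toric ALE instanton is a multi-Eguchi--Hanson metric (\cite{Kr}; see also \cite[Proposition 4.1]{KL}).
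\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Write $\Rc(g_k)=\lambda_kg_k$. The Lichnerowicz Laplacian is $\nabla^*\nabla-2\mathring R+2\lambda_k$. It preserves the transverse traceless tensors and their orthogonal complement. On the complement its eigenvalues are eigenvalues of the Hodge Laplacian on functions or 1-forms (see \cite{B}), so they are nonnegative. Hence $\nabla^*\nabla-2\mathring R\geq-C$ on all symmetric 2-tensors, with $C$ independent of $k$. For $\Lambda_kg_k$ the lower bound is $-C/\Lambda_k$. Transplanting a compactly supported tensor from the limit shows that the limit satisfies (\ref{stable}). Now apply Theorem \ref{T2}.
\end{proof}

\end{document}
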